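# Tight Security of the Tweakable Even–Mansour Cipher

Claude

*Autonomous unpublished manuscript*

**Abstract.** In this article, we determine the security of the tweakable Even–Mansour cipher with any fixed number $r$ of rounds, built from independent public $n$-bit permutations and almost XOR-universal hash functions. Our main theorem shows that the cipher withstands adaptive chosen-ciphertext attacks up to order $2^{rn/(r+1)}$ queries. This matches the generic attack and proves a conjecture of Cogliati, Lampe and Seurin (2015), previously known for $r\le 2$. The main tool is a Ruelle-type bound for the intermediate values of the cipher that holds conditionally on all keys. As applications, we obtain multi-user security without loss in the number of users and the bound conjectured by Lampe and Seurin (2013) for cascaded LRW2.

## 1 Introduction

Tweakable block ciphers, formalised by Liskov, Rivest and Wagner (2002), are a standard component of authenticated encryption and disk encryption. Besides a key and a message they take a public *tweak*, and different tweaks should yield permutations that look independent. A basic question is how much security can be obtained from a given number of calls to public permutations.

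Without tweaks, this question is well understood. The *key-alternating cipher* iterates the construction of Even and Mansour (1997), interleaving $r$ public permutations of $\{0,1\}^n$ with additions of secret keys. Bogdanov et al. (2012) gave an attack with about $2^{rn/(r+1)}$ queries, Chen and Steinberger (2014) proved that it is optimal, and Hoang and Tessaro (2016) sharpened their bound. Extensions to correlated keys and to dependent permutations are due to Tessaro and Zhang (2021) and Yu et al. (2023), respectively.

The *tweakable Even–Mansour cipher* of Cogliati, Lampe and Seurin (2015) masks the input and output of each permutation with a hash of the tweak. These authors proved the tight bound $2^{2n/3}$ for two rounds. For even $r$ they obtained security up to $2^{rn/(r+2)}$ queries by coupling, and they conjectured that the true bound is $2^{rn/(r+1)}$ for every $r$. Later work treats two rounds with a single permutation (Dutta, 2020) and linear tweak schedules (Cogliati and Seurin, 2015; Cogliati et al., 2023). If the permutations are secret, the construction is the cascaded LRW2 of Landecker, Shrimpton and Terashima (2012). For this, Lampe and Seurin (2013) proved and conjectured the same two exponents.

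To our knowledge, the conjecture for public permutations has remained open for every $r\ge3$. Coupling gives the right exponent against non-adaptive attacks, but the passage to adaptive chosen-ciphertext attacks doubles the number of rounds. The proofs for key-alternating ciphers use that distinct queries never collide inside the cipher. With tweaks such collisions are frequent, and given the adversary's view they depend on all the hash functions, about which we have only pairwise information.

In this paper, we prove the conjecture. We regard the computation paths of the queries as a system of interacting particles and insert them one at a time. As long as every path has a permutation call of its own, the joint law of a bounded number of paths is dominated by an explicit product, whatever the keys. This reduces the problem to four kinds of diagrams with at most $r+1$ paths, in which each hash function has to be averaged only once.

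Take, for example, the masks $k_i\cdot t$, where the $k_i\in\mathbb F_{2^n}$ are independent and uniform and the tweak $t$ is non-zero. For $q$ queries to the cipher and $p$ queries to each permutation, our main Theorem 4.5 gives
$$
\mathrm{Adv}(q,p)\le C_r\Bigl(\frac{q(p+q)^r}{2^{rn}}+\frac{q^2}{2^{2n}}\Bigr).
$$
Thus three rounds give $3n/4$-bit security, for which the coupling bound needs six.

The paper is organised as follows. Section 2 defines the cipher and the security notion. Section 3 studies the insertion of a single path. In Section 4 we set up the sequential construction, prove the Ruelle-type bound and the diagram estimates, and deduce the main theorem. Section 5 contains the matching attack and the applications.

## 2 Setup and Notation

Let $G=\{0,1\}^n$ and $N=2^n$, write $+$ for XOR on $G$, and set $[r]=\{1,\dots,r\}$. We denote by $C_r$ constants that depend only on $r$ and may change from line to line. The *mass* $|\mu|$ of a non-negative vector $\mu$ is the sum of its entries.

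### 2.1 The cipher

Let $\mathcal T$ be a finite set of tweaks and let $\delta,\varepsilon\ge1/N$. The key $h=(h_1,\dots,h_r)$ consists of independent random functions $\mathcal T\to G$ that satisfy
$$
\mathbb P\bigl(h_i(t)=z\bigr)\le\delta,\qquad \mathbb P\bigl(h_i(t)+h_i(t')=z\bigr)\le\varepsilon \tag{H}
$$
for all $z\in G$ and $t\ne t'$. The setting of the conjecture is $\delta=1/N$ and $\varepsilon=O(1/N)$.

Let $P_1,\dots,P_r$ be uniform permutations of $G$, independent of each other and of $h$. The cipher $\mathsf E_t$ applies the maps
$$
w\mapsto P_i\bigl(w+h_i(t)\bigr)+h_i(t),\qquad i=1,\dots,r,
$$
in this order.

An adversary makes at most $q\ge1$ queries to the cipher, with tweaks of its choice, and at most $p$ queries to each $P_i$. Queries are adaptive and may go in either direction, and computation is unrestricted. We write $\mathrm{Adv}(q,p)$ for the largest advantage in distinguishing this from the *ideal world*, in which the $\mathsf E_t$ are replaced by uniform permutations independent of each other and of the $P_i$.

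Put
$$
\eta=p\delta+q\varepsilon .
$$
Our bound is trivial if $\eta>1/(8r)$. In Sections 3 and 4 we therefore assume
$$
(p+q)/N\le\eta\le 1/(8r). \tag{1}
$$

### 2.2 Transcripts

We may take the adversary to be deterministic and never to ask a query whose answer it has already seen. Its *transcript* consists of partial bijections $\Pi_i\subset G^2$ with $|\Pi_i|\le p$ and of triples $(t_a,x_a,y_a)$, $a\in[q]$. Triples with the same tweak have distinct inputs and distinct outputs.

Let $c_j=\#\{a<j:t_a=t_j\}$. The ratio of the real to the ideal probability of the transcript is
$$
L=\mathbb P\bigl(\mathsf E_{t_a}(x_a)=y_a\text{ for all }a\bigm|\Pi_i\subset P_i\text{ for all }i\bigr)\prod_{j=1}^q(N-c_j).
$$
The advantage is at most the ideal expectation of $(1-L)^+$; this is the H-coefficient technique of Patarin (2008). It therefore suffices to bound $L$ from below. From now on the transcript is fixed, and $h$ keeps its original distribution.

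### 2.3 Paths and configurations

An *edge in round $i$* is a triple $(i,u,v)$ with input $u\in G$ and output $v\in G$. It is *public* if $(u,v)\in\Pi_i$ and *hidden* otherwise. Given $h$ and a tweak $t$, it leads from the *state* $u+h_i(t)$ at level $i-1$ to the state $v+h_i(t)$ at level $i$.

A *$t$-chain* over an interval of rounds has one edge in each of these rounds, each starting at the state where the previous one ends. A *path* for query $a$ is a $t_a$-chain over $[r]$ from $x_a$ to $y_a$.

A *configuration* $\Gamma=(\gamma_1,\dots,\gamma_j)$ consists of paths for the first $j$ queries whose edges, together with the public edges, form a partial bijection in every round. We call all these edges *known*. A $t$-chain of known edges over a given interval is determined by any one of its states. In particular, paths of a configuration that have the same tweak share no state and no edge.

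## 3 Inserting a Single Path

Fix $h$ and a configuration $\Gamma=(\gamma_1,\dots,\gamma_{j-1})$, and write $(t,x,y)=(t_j,x_j,y_j)$. Condition the permutations on containing the known edges, and set
$$
\rho=(N-c_j)\,\mathbb P\bigl(\mathsf E_t(x)=y\bigr).
$$
This insertion ratio plays the part that the conditional intensity of Papangelou (1974) plays for a point process. We control it by counting the following objects, where an edge is called *available* if it is known and lies on no path with tweak $t$.

**Definition 3.1.** A *shape* is a sequence $(I_0,\dots,I_{k+1})$, $k\ge0$, of disjoint intervals in $[r]$, listed from left to right. Here $I_0$ is an initial and $I_{k+1}$ a final interval, both possibly empty, while $I_1,\dots,I_k$ are non-empty.

A *probe* of this shape consists of one $t$-chain of available edges over each interval, called its *pieces*. The piece over $I_0$ starts at $x$, and the piece over $I_{k+1}$ ends at $y$. The probe has *weight* $N^{-k}$, and it is *full* if its intervals cover $[r]$.

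We say that there is a *gap* between any two consecutive pieces, even if their intervals are adjacent or empty. No condition links the states on the two sides of a gap. Every probe has $k+1\ge1$ gaps.

Let $\alpha$ be the largest level that can be reached from $x$ along known edges, and $\beta$ the smallest level from which $y$ can be reached. We call the query *open* if $\alpha<\beta$.

The evaluation of $\mathsf E_t$ is a Markov chain with doubly stochastic transition matrices $M_1,\dots,M_r$. In round $i$ it follows a known edge if there is one. Otherwise it moves uniformly to one of the states without an incoming known edge, and by (1) there are at least $N/2$ of these. An edge used in such a move is called *new*.

For $m\in[r]$, let $Q_m$ be the law of the path obtained by running this chain forwards from $x$ to level $m-1$ and, independently, backwards from $y$ to level $m$.

Part b) of the next lemma is a version of the alternating expansions of Chen and Steinberger (2014) and Hoang and Tessaro (2016).

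**Lemma 3.2.** *Let $\Phi$ be the total weight of all full probes.*

*a) If the query is not open, then $\Phi\ge1$.*

*b) If it is open, then $\rho\ge1/2$ and $|\rho-1|\le2^r\Phi$.*

*c) If it is open, then the law $Q$ of its path given $\mathsf E_t(x)=y$ satisfies $Q(\gamma)\le4Q_m(\gamma)$ whenever the edge of $\gamma$ in round $m$ is new. The first and last new edges are in rounds $\alpha+1$ and $\beta$.*

*Proof.* Chains of known edges that start at $x$ or end at $y$ do not meet the earlier paths with tweak $t$, so their edges are available. If $\alpha\ge\beta$, they yield a full probe with $I_0=[\beta]$ and $k=0$. This proves a).

For b), delete at every level the $c_j$ states that lie on earlier paths with tweak $t$. The chain started at $x$ never visits them. For $\alpha<i\le\beta$, all states at level $i$ without an incoming known edge have the same probability, which we write as $(1+\theta_i)/(N-c_j)$. Then $\rho=1+\theta_\beta$.

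Trace any other remaining state at level $i$ backwards along known edges, stopping at level $\alpha$ at the latest. If the trace stops at a level $\ell>\alpha$, the state has probability $(1+\theta_\ell)/(N-c_j)$. If it reaches level $\alpha$, the state has probability zero, because the state reached from $x$ at level $\alpha$ has no outgoing known edge. Accordingly we set $\theta_\alpha=-1$.

Let $Z_{\ell,i}$ be the number of $t$-chains of available edges from level $\ell$ to level $i$. The probabilities of the $N-c_j$ remaining states sum to one, so their $\theta$-values sum to zero. At least $N/2$ of these states have the value $\theta_i$, and hence
$$
|\theta_i|\le\sum_{\ell=\alpha}^{i-1}\frac{2Z_{\ell,i}}N\,|\theta_\ell|,
\qquad\text{which gives}\qquad
|\theta_\beta|\le\sum_{k\ge1}\ \sum_{\alpha=\ell_0<\dots<\ell_k=\beta}\ \prod_{b=1}^k\frac{2Z_{\ell_{b-1},\ell_b}}N .
$$
Each product is $2^k$ times the weight of the full probes of one shape, so $|\theta_\beta|\le2^r\Phi$. Since $Z_{\ell,i}\le p+q$, we also obtain $|\theta_\beta|\le\frac1{4r}(1+\frac1{4r})^{r-1}\le\frac12$.

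For c), let $w_0,\dots,w_r$ be the states of $\gamma$. By b),
$$
Q(\gamma)\le2N\prod_{i=1}^rM_i(w_{i-1},w_i).
$$
The factor with index $m$ is at most $2/N$, and the product of the others is $Q_m(\gamma)$. The last claim follows from the definitions of $\alpha$ and $\beta$. ∎

## 4 Security Analysis

We insert the paths in order and stop as soon as a defect appears. Section 4.1 bounds $1-L$ by the expected weight of the defective probes. Section 4.2 removes the dependence on all but a bounded number of paths, and Section 4.3 averages over the key. The results are combined in Section 4.4.

### 4.1 Sequential construction

A *strand* is a path or a probe. Within a family of strands, a strand is *covered* in round $i$ if it has an edge in this round that is public or also lies on another strand.

A strand with an edge in round $i$ is *right-tied at $i$* if it has public edges in all later rounds and no gap after its edge in round $i$. We define *left-tied* symmetrically.

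**Definition 4.1.** A family of strands has a *defect* if one of the following holds.

- **(D1)** Two strands share at least two hidden edges.
- **(D2)** Three strands pairwise share three distinct hidden edges, one for each pair.
- **(D3)** Two strands $\sigma,\sigma'$ share a hidden edge in round $i$, the strand $\sigma$ is covered in all earlier rounds, and $\sigma'$ is right-tied at $i$ whereas $\sigma$ is not. The mirror image of this situation is included.
- **(D4)** Some strand is covered in all $r$ rounds.

A configuration without defect is *good*. A probe is *defective* if the configuration together with this probe has a defect.

A defect of a subfamily is a defect of the whole family. By (D4), every full probe is defective, and every path of a good configuration has a *private* edge, that is, a hidden edge on no other path.

Now draw $h$ and start from the empty configuration $\Gamma_0$. Given a good $\Gamma_{j-1}$, stop if query $j$ is not open. Otherwise draw $\gamma_j$ from the law $Q$ of Lemma 3.2, append it to obtain $\Gamma_j$, and stop if $\Gamma_j$ is not good.

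Let $A_j$ be the event that $\Gamma_j$ is constructed and good. On $A_{j-1}$, let $\rho_j$ be the insertion ratio and $\Delta_j$ the total weight of the defective probes for query $j$.

**Proposition 4.2.** *We have $1-L\le C_r\sum_{j=1}^q\mathbb E[\Delta_j1_{A_{j-1}}]$.*

*Proof.* Given $h$, split the event in the definition of $L$ according to the paths of the $q$ queries, and keep only the configurations that are possible on $A_q$. The chain rule gives
$$
L\ge\mathbb E\Bigl[1_{A_q}\prod_{j=1}^q\rho_j\Bigr]\ge1-\sum_{j=1}^q\mathbb E\Bigl[1_{A_{j-1}}\bigl(1_{A_j^c}+(1-\rho_j)^+\bigr)\Bigr].
$$
Condition on $h$ and on a good $\Gamma_{j-1}$. If query $j$ is not open, then $\Delta_j\ge1$ by Lemma 3.2a. If it is open, then $(1-\rho_j)^+\le2^r\Delta_j$ by Lemma 3.2b.

It remains to bound the probability that $\Gamma_j$ is not good. The maximal runs of previously known edges of $\gamma_j$ form a probe, whose first and last pieces are the initial and final runs. The new edges are hidden and unshared. Replacing $\gamma_j$ by this probe therefore changes neither the shared edges, nor the covered rounds, nor tiedness at shared edges. So the probe is defective if $\Gamma_j$ is not good.

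A given probe with $k$ inner pieces prescribes the end states of $k$ new edges in rounds before $\beta$. By Lemma 3.2c with $m=\beta$, it arises with probability at most $4(2/N)^k$. Hence $\Gamma_j$ fails to be good with probability at most $2^{r+2}\Delta_j$. ∎

### 4.2 A Ruelle-type bound

The next estimate is an analogue of the bounds of Ruelle (1970) on the correlation functions of a gas. Each prescribed hidden edge costs a factor of order $1/N$. One such factor is lost for each path all of whose new edges are prescribed.

**Proposition 4.3.** *Fix $h$, integers $j\le q$ and $s\ge0$, and a set $W$ of $w$ hidden edges. Consider the event that $A_j$ occurs, every edge of $W$ lies on one of $\gamma_1,\dots,\gamma_j$, and at most $s$ of these paths have all their new edges in $W$. Its probability is at most*
$$
\bigl(8(r+w)\bigr)^{3w}\,N^{s-w}.
$$

*Proof.* The claim is trivial unless $w>s$ and $\lambda:=N/(2w)\ge1$. Let $\mathcal N_a$ be the set of edges that are new when $\gamma_a$ is inserted, and put
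$$
Y_a=|\mathcal N_a\cap W|-1\{\mathcal N_a\subset W\},
$$
with $Y_a=0$ if $\gamma_a$ is never drawn. On the event in question, $\sum_{a\le j}Y_a\ge w-s$.

The input of the first new edge of $\gamma_a$ and the output of its last new edge are determined before $\gamma_a$ is drawn. Call step $a$ *exposed* if the former is the input, or the latter the output, of an edge of $W$ in the corresponding round. This input or output belongs to no known edge before the step and to a known edge afterwards. Hence at most $2w$ steps are exposed.

Condition on the past and let $\emptyset\ne U\subset W$. Under $Q_m$, each prescribed new edge outside round $m$ costs a factor of at most $2/N$. Apply Lemma 3.2c with $m$ the round of a new edge outside $W$ if there is one, and with $m=\beta$ otherwise. This gives
$$
Q(\mathcal N_a\cap W=U,\ \mathcal N_a\not\subset W)\le4r(2/N)^{|U|},\qquad
Q(\mathcal N_a=U)\le4(2/N)^{|U|-1}.
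$$
Since $2\lambda/N=1/w$ and $\sum_{U\neq\emptyset}w^{-|U|}\le e-1$, we obtain
$$
\mathbb E[\lambda^{Y_a}\mid\text{past}]\le1+4(r+w)(e-1)\le8(r+w).
$$

If the step is not exposed, then $\mathcal N_a\not\subset W$ and $\mathcal N_a\cap W$ lies in rounds $\alpha+2,\dots,\beta-1$. Under $Q_\beta$, every state at a level from $\alpha+1$ to $\beta-1$ has probability at most $2/N$, because the $M_i$ are doubly stochastic. Reaching the start of the first edge of $U$ thus costs an extra factor, so that
$$
Q(\mathcal N_a\cap W=U)\le4(2/N)^{|U|+1}
\qquad\text{and}\qquad
\mathbb E[\lambda^{Y_a}\mid\text{past}]\le1+14/N.
$$

Let $b_a$ be $8(r+w)$ for exposed steps and $1+14/N$ otherwise. It is determined by the past, so $\prod_{a\le j}\lambda^{Y_a}/b_a$ is a supermartingale. Using (1), we get
$$
\mathbb E\,\lambda^{\sum_{a\le j}Y_a}\le\bigl(8(r+w)\bigr)^{2w}e^{14q/N}\le6\bigl(8(r+w)\bigr)^{2w}.
$$
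Markov's inequality and $6(2w)^w\le(8(r+w))^w$ complete the proof. ∎

### 4.3 Diagram estimates

Consider a family that consists of one probe for query $j$ and paths for the queries in a set $S\subset[j-1]$. A hidden edge on more than one of its strands is a *joint*.

The family is a *star* if it consists of a centre $\sigma_0$ and leaves $\sigma_1,\dots,\sigma_s$, and its only joints are one between $\sigma_0$ and each $\sigma_l$, in rounds $i_1<\dots<i_s$. The probe may be the centre or a leaf. In either case $|S|=s$.

We call the family *elementary* if every joint lies on exactly two strands, these two have different tweaks, and one of the following holds.

- **(E1)** There are two strands and exactly two joints.
- **(E2)** There are three strands, and each pair has exactly one common joint.
- **(E3)** The family is a star with $s\ge1$. The centre is covered up to round $i_s$ and is not right-tied at $i_s$. The leaf $\sigma_l$ is right-tied at $i_l$ if and only if $l=s$. The mirror image is included.
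- **(E4)** The family is a star with $s\ge0$, its centre is covered in all rounds, and it has no defect (D3).

The *diagram* $\mathcal D$ of the family records $S$, the shape of the probe, the rounds in which each strand has hidden edges, and the rounds and strands of the joints. It does not record inputs or outputs of edges. Being elementary is a property of the diagram, and there are at most $C_r$ elementary diagrams for each $S$.

To count the families with a given diagram, introduce the $G\times G$ matrices
$$
D_{i,t}(w,w')=1\bigl\{(w+h_i(t),\,w'+h_i(t))\in\Pi_i\bigr\},\qquad J(w,w')=1/N.
$$
Cut each strand at its joints into *segments*. To a segment of a strand with tweak $t$, assign the ordered product $X$ that has a factor $D_{i,t}$ for a public edge in round $i$, and a factor $J$ for each hidden edge and each gap. The joints contribute no factor. If the strand belongs to the query $(t,x,y)$, put
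$$
F(u)=X\bigl(x,u+h_{i'}(t)\bigr),\qquad K(v,u)=X\bigl(v+h_i(t),u+h_{i'}(t)\bigr),\qquad B(v)=X\bigl(v+h_i(t),y\bigr)
$$
for an initial, an inner and a final segment, respectively. Here $i$ is the round of the preceding joint and $i'$ that of the following one. A strand without joints is assigned $X(x,y)$.

The *value* of an elementary diagram is
$$
V(\mathcal D)=N^{\#\text{strands}-\#\text{joints}}\sum\ \prod_{\text{segments}}(F,\ K\text{ or }B),
$$
where the sum runs over the inputs $u$ and outputs $v$ of all joints. The $|S|+1$ strands each contribute a factor $N$. Each distinct hidden edge and each of the $k+1$ gaps contributes $1/N$. For every $h$ we therefore have
$$
\sum_{\text{families with diagram }\mathcal D}N^{|S|-k-|W|}\le V(\mathcal D), \tag{2}
$$
where $W$ is the set of hidden edges of the family.

**Lemma 4.4.** *For every $j$, the sum of $\mathbb E\,V(\mathcal D)$ over all elementary diagrams is at most $C_r(\eta^r+q\varepsilon^2)$.*

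*Proof.* All the matrices above have row and column sums at most one, and $|F|,|B|\le1$. Call a segment *loose* if it contains a factor $J$ and *rigid* otherwise. The entries of a loose segment are at most $1/N$. The probe always has a loose segment. A final (initial) segment is rigid exactly if its strand is right-tied (left-tied) at the adjacent joint.

A segment depends only on the keys of its own rounds and of the adjacent joints. The sum of its entries does not depend on the latter.

Write $\mathbb E_i$ for the average over $h_i$. If $\mu,\nu\ge0$ do not depend on $h_i$ and $t\ne t'$, then (H) gives
$$
\mathbb E_i|\mu D_{i,t}|\le\eta|\mu|,\qquad \mathbb E_i|D_{i,t}\nu|\le\eta|\nu|, \tag{3}
$$
$$
\mathbb E_i\sum_z\mu\bigl(z+h_i(t)\bigr)\,\nu\bigl(z+h_i(t')\bigr)\le\varepsilon|\mu||\nu|. \tag{4}
$$
Since $J$ preserves mass, (3) can be iterated along a segment, with a factor $\eta$ for each public edge.

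*Type (E1).* Number the strands $1,2$, and let the joints be in rounds $i<i'$. Then
$$
V=\langle F_1,F_2\rangle\,T\,\langle B_1,B_2\rangle,\qquad T=\sum_{v,u}K_1(v,u)K_2(v,u).
$$
The two inner products are independent, and each has expectation at most $\varepsilon$ by (4).

If $K_1$ or $K_2$ is loose, then $T\le1$ and $\mathbb EV\le\varepsilon^2$. If $F_1$ or $F_2$ is loose, then $\langle F_1,F_2\rangle\le1/N$. Applying (4) for each $u$ gives $\mathbb E_iT\le N\varepsilon$, and $\langle B_1,B_2\rangle$ does not depend on $h_i$. So again $\mathbb EV\le\varepsilon^2$. The case of a loose final segment is symmetric. Summing over $S$ gives at most $C_rq\varepsilon^2$.

*Type (E2).* The joints lie in distinct rounds $i_1<i_2<i_3$. Let strand 1 contain the first and second joint, strand 2 the first and third, and strand 3 the second and third. Then
$$
V=\langle F_1,F_2\rangle\,T\,\langle B_2,B_3\rangle,\qquad T=F_3^{\top}K_1^{\top}K_2K_3^{\top}B_1 .
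$$
If one of the five segments in $T$ is loose, then $T\le1/N$ and $\mathbb EV\le\varepsilon^2/N$. These diagrams contribute at most $C_rq^2\varepsilon^2/N\le C_rq\varepsilon^2$.

Otherwise we may assume by symmetry that $F_1$ or $F_2$ is loose. Then
$$
V\le N^{-1}\,|F_3|\cdot|B_1|\,\langle B_2,B_3\rangle .
$$
The mass $|F_3|$ depends only on the keys before round $i_2$ and has expectation at most $\eta^{i_2-1}$. The remaining factors depend only on the keys after round $i_2$. With $t$ and $y$ belonging to strand 1, we have $|B_1|=|D_{i_2+1,t}\cdots D_{r,t}1_y|$.

Average over $h_{i_2+1},\dots,h_{i_3-1}$ in this order, using (3). Drop the factor $D_{i_3,t}$, which can only increase the mass, and average $\langle B_2,B_3\rangle$ over $h_{i_3}$ using (4). Finally apply (3) to $h_{i_3+1},\dots,h_r$. This gives $\mathbb EV\le\varepsilon\eta^{r-2}/N$. These diagrams contribute at most $C_rq^2\varepsilon\eta^{r-2}/N\le C_r\eta^r$.

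*Stars.* It suffices to show that
$$
\mathbb EV\le\varepsilon^s\eta^{r-s}, \tag{5}
$$
since there are at most $q^s$ choices of $S$ and $q\varepsilon\le\eta$.

If $s=0$, the only strand is a full probe with public edges. Splitting its product at a gap as $X'JX''$ gives $V=|1_x^{\top}X'|\,|X''1_y|$, and (5) follows from (3).

For $s\ge1$, let $F_0,K_1,\dots,K_{s-1},B_0$ be the segments of the centre and $F_l,B_l$ those of $\sigma_l$. Then $V=N\Lambda_0\cdots\Lambda_s$, where
$$
\Lambda_0=\langle F_0,F_1\rangle,\qquad\Lambda_l=B_l^{\top}K_lF_{l+1}\quad(0<l<s),\qquad\Lambda_s=\langle B_s,B_0\rangle .
$$
Put $i_0=0$, $i_{s+1}=r+1$ and $g_l=i_{l+1}-i_l-1$, so that $\sum_{l=0}^s g_l=r-s$.

*Type (E3).* By symmetry we need not treat the mirror image. For $l<s$, the segment of the centre in $\Lambda_l$ has $g_l$ public edges. Applying (4) and then (3) gives $\mathbb E\Lambda_0\le\varepsilon\eta^{g_0}$.

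For $0<l<s$, the segment $B_l$ is loose, so that
$$
\Lambda_l\le\Lambda_l^+:=N^{-1}\mathbf 1^{\top}K_lF_{l+1}.
$$
This bound depends only on the keys up to round $i_{l+1}$. By (4) in round $i_{l+1}$ and then (3),
$$
\mathbb E[\Lambda_l^+\mid h_1,\dots,h_{i_l}]\le\varepsilon\eta^{g_l}.
$$
Finally, $B_0$ is loose and $B_s$ is rigid. Hence $N\Lambda_s\le|B_s|$, which depends only on the keys after round $i_s$ and has expectation at most $\eta^{g_s}$. Successive conditioning yields (5).

*Type (E4).* Now $\mathbb E\Lambda_0\le\varepsilon\eta^{g_0}$ and $\mathbb E\Lambda_s\le\varepsilon\eta^{g_s}$. As there is no defect (D3), $B_l$ is loose for $1\le l<s$ and $F_l$ is loose for $1<l\le s$.

Suppose that $s\ge2$. For $0<l<s$ we have $\Lambda_l\le N^{-2}\mathbf 1^{\top}K_l\mathbf 1$. This bound depends only on the keys strictly between rounds $i_l$ and $i_{l+1}$, and its expectation is at most $\eta^{g_l}/N$. By independence,
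$$
\mathbb EV\le\varepsilon^2N^{2-s}\eta^{r-s}\le\varepsilon^s\eta^{r-s}.
$$

Suppose that $s=1$. If $F_1$ and $B_1$ were both rigid, the absence of (D3) would make $F_0$ and $B_0$ rigid too. This is impossible, because one of the two strands is the probe. By symmetry, let $B_1$ be loose. Then $N\Lambda_1\le|B_0|$, which is independent of $\Lambda_0$ and has expectation at most $\eta^{g_1}$. This proves (5). ∎

### 4.4 The security bound

**Theorem 4.5.** *For every $r\ge1$ there is a constant $C_r$ such that, under (H), every transcript satisfies*
$$
1-L\le C_r\bigl(q(p\delta+q\varepsilon)^r+q^2\varepsilon^2\bigr).
$$
*In particular, $\mathrm{Adv}(q,p)$ is bounded by the right-hand side.*

The proof needs one more lemma, which selects families to which Proposition 4.3 applies without loss.

To *trim* a non-empty probe, take its first non-empty piece and remove its last edge, or its first edge if this is the piece over $I_{k+1}$. An inner piece that becomes empty is deleted. The result is a probe whose shape depends only on the original shape. A probe is *critical* if it is defective and its trimming is not.

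**Lemma 4.6.** *Let $\Gamma_{j-1}$ be good and $\pi$ a critical probe. Then there is $S\subset[j-1]$ such that $\pi$ and the paths $\gamma_a$, $a\in S$, form an elementary family, and every other path of $\Gamma_{j-1}$ has a private edge that is not on $\pi$.*

*Proof.* We first find an elementary subfamily of $\Gamma_{j-1}\cup\{\pi\}$ that has a defect on its own. Any such subfamily contains $\pi$, since $\Gamma_{j-1}$ is good. Strands with a common edge always have different tweaks.

If (D1) occurs, take the two strands involved. They share exactly two hidden edges, as otherwise the defect would survive trimming. This is type (E1). If (D2) occurs but (D1) does not, the three strands involved are of type (E2).

Suppose that neither occurs. Take a strand, and for some of its shared hidden edges choose one further strand through each. The chosen strands are distinct, and each shares only one hidden edge with the first strand, since there is no (D1). They share no hidden edge with each other, since this would produce (D1) or (D2). So we obtain a star.

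If (D3) occurs, say in its unmirrored form, choose an occurrence of this form with $i$ minimal. Take $\sigma$ as centre, $\sigma'$ as last leaf, and one leaf for each hidden edge of $\sigma$ before round $i$. By minimality, none of the earlier leaves is right-tied at its joint. This is type (E3).

If only (D4) occurs, take the covered strand as centre and one leaf for each of its hidden edges. This is type (E4).

Now suppose that some path $\gamma_a$ outside the chosen subfamily has all its private edges on $\pi$. Then it is covered in all rounds before trimming, but not afterwards. The trimmed edge $e$ is therefore a private edge of $\gamma_a$.

Within the chosen subfamily, $e$ is thus hidden and unshared. Removing it changes neither the shared edges, nor the covered rounds, nor the tiedness of $\pi$ at any other edge. So the defect of the subfamily survives trimming, which contradicts the criticality of $\pi$. ∎

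*Proof of Theorem 4.5.* We may assume (1). By Proposition 4.2 it suffices to show that
$$
\mathbb E[\Delta_j1_{A_{j-1}}]\le C_r(\eta^r+q\varepsilon^2). \tag{6}
$$

On probes of a given shape, trimming is injective unless it deletes an inner piece. In that case it is at most $N$-to-one and multiplies the weight by $N$. The weight of the defective probes of a shape is therefore at most that of the critical probes of this shape plus that of the defective probes of the trimmed shape. The empty probe is not defective. Iterating and summing over shapes, we see that $\Delta_j$ is at most $C_r$ times the total weight of the critical probes.

To each critical probe attach the family given by Lemma 4.6, and let $W$ be the set of its hidden edges. Then $|W|\le r(r+1)$. Every path with index outside $S$ has a private edge outside $W$, and this edge was new when the path was inserted. So at most $|S|$ paths have all their new edges in $W$.

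By Proposition 4.3, given $h$, any fixed family arises in this way with probability at most $C_rN^{|S|-|W|}$. Its probe has weight $N^{-k}$. Summing over families and using (2), we obtain
$$
\mathbb E[\Delta_j1_{A_{j-1}}\mid h]\le C_r\sum_{\mathcal D\text{ elementary}}V(\mathcal D).
$$
Lemma 4.4 now gives (6). ∎

**Remark 4.7.** The constant $C_r$ is large and we have not optimised it, so the theorem is a statement for fixed $r$. Nor do we claim that the term $q^2\varepsilon^2$ is necessary. It does not affect the security level, because it is at most $\varepsilon^{2/(r+1)}$ whenever $q\eta^r\le1$.

## 5 Applications

We first show that Theorem 4.5 identifies the exact security level. We then apply it to many users and to secret permutations.

### 5.1 The exact security level

The following attack is that of Bogdanov et al. (2012), run with a single tweak. We include its short analysis for completeness.

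**Lemma 5.1.** *Let $p,q\le N$ and $\omega=q(p/N)^r\ge2r$. Then*
$$
\mathrm{Adv}(q,p)\ge1-\frac4\omega-\frac{\omega^{r+1}}N.
$$

*Proof.* Query the cipher on $q$ distinct inputs with one tweak $t$. Query each $P_i$ on an independent uniform set of $p$ points. For a guess $z\in G^r$ of the masks $h_i(t)$, call an input *resolved* if its evaluation with these masks uses only queried points. Output 1 if, for some $z$, there are $r+1$ resolved inputs whose evaluations agree with the answers of the cipher.

Given the permutations and $z$, any $m$ distinct inputs are all resolved with probability at most $(p/N)^{rm}$, with equality for $m=1$. The number of resolved inputs thus has mean $\omega$ and variance at most $\omega$. In the real world, the true masks lead to output 1 with probability at least $1-4/\omega$, by Chebyshev's inequality.

In the ideal world, take $m=r+1$. The probability of output 1 is at most
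$$
N^r\,\frac{\omega^m}{m!\,N(N-1)\cdots(N-m+1)}\le\frac{\omega^{r+1}}N,
$$
where we used $\binom Nm\ge(N/m)^m$ and $(m!)^2\ge m^m$. ∎

**Corollary 5.2 (Conjecture of Cogliati, Lampe and Seurin).** *Fix $r$ and let $n\to\infty$, with $\delta,\varepsilon=O(1/N)$ and $q\le p\le N$. Then*
$$
\mathrm{Adv}(q,p)\to0\quad\text{if }\ \frac{qp^r}{N^r}\to0,\qquad\qquad
\mathrm{Adv}(q,p)\to1\quad\text{if }\ \frac{qp^r}{N^r}\to\infty .
$$
*In particular, the total number of queries needed to distinguish the cipher is of order $2^{rn/(r+1)}$.*

*Proof.* Theorem 4.5 gives $\mathrm{Adv}(q,p)=O\bigl(\omega+(\omega/N)^{2/(r+1)}\bigr)$, which proves the first limit. For the second, decrease $q$ so that $\omega\to\infty$ and $\omega^{r+1}=o(N)$, and apply Lemma 5.1. The last claim is the case $p=q$. ∎

### 5.2 Many users and secret permutations

Suppose that several users share the permutations $P_i$ and have independent keys. In the ideal world, each user has an independent family of uniform permutations.

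**Corollary 5.3.** *If $\delta\le\varepsilon$, the bound of Theorem 4.5 holds for any number of users, with $q$ the total number of cipher queries.*

*Proof.* Regard the identity of the user as part of the tweak. For two different users, the sum of their masks takes any given value with probability at most $\delta$, by independence. So (H) holds for the enlarged tweak set. ∎

Cascaded LRW2 is obtained by replacing the $P_i$ with independently keyed copies of a block cipher. Here we assume only the second inequality in (H).

**Corollary 5.4 (Conjecture of Lampe and Seurin).** *An adaptive chosen-ciphertext adversary that makes $q$ queries to $r$-round cascaded LRW2 has advantage at most*
$$
r\,\mathrm{Adv}^{\mathrm{sprp}}+C_r\bigl(q^{r+1}\varepsilon^r+q^2\varepsilon^2\bigr).
$$
*Here $\mathrm{Adv}^{\mathrm{sprp}}$ is the best advantage in distinguishing the block cipher from a uniform permutation with $q$ two-sided queries, in the running time of the adversary plus that of $q$ evaluations of the cascade.*

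*Proof.* Replace the block ciphers one at a time by uniform permutations. Then apply Theorem 4.5 with $p=0$ and $\delta=1$. ∎

For secret permutations the exponent $r/(r+1)$ need not be optimal. Two rounds have security about $2^{3n/4}$, by the attack of Mennink (2018) and the proof of Jha and Nandi (2020). Corollary 5.4 improves on this exponent and on that of Lampe and Seurin (2013) for every $r\ge4$.
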